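\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}

\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{stheorem}[equation]{Theorem}
\newtheorem{slemma}[equation]{Lemma}
\newtheorem{sclaim}[equation]{Claim}
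\theoremstyle{definition}
\newtheorem{assumptions}[subsection]{Assumptions}

\title[$\QQ$-Fano threefolds without conic bundle structures]{A short proof of Prokhorov's theorem on $\QQ$-Fano threefolds without conic bundle structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A threefold has a \textit{conic bundle structure} if it is birational to a smooth threefold that admits a proper flat morphism onto a smooth surface with relatively ample anticanonical class. By a theorem of Sarkisov \cite{Sar}, every threefold that is birationally fibered in rational curves has such a structure.

A \textit{$\QQ$-Fano threefold} is a projective threefold $X$ of Picard number one with terminal $\QQ$-factorial singularities and ample $-K_X$. Let $\df(X)$ be the maximum of $\dim|M|$ over all Weil divisors $M$ for which $-(K_X+M)$ is ample. Prokhorov showed that a large value of this invariant forces a conic bundle structure. The borderline cases involve \textit{del Pezzo threefolds}, that is, terminal threefolds $V$ with $-K_V\sim 2H$ for an ample Cartier divisor $H$. One calls $V$ a \textit{double Veronese cone} if its \textit{degree} $H^3$ is $1$, and a \textit{quartic double solid} if the degree is $2$.

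\begin{theorem}[{\cite[Theorem~1.2]{Pro}}]
\label{thm:main}
Let $X$ be a $\QQ$-Fano threefold without conic bundle structures.
\begin{enumerate}
\item\label{main:1}
One has $\df(X)\le 3$.
\item\label{main:2}
If $\df(X)=3$, then $X$ is isomorphic to a smooth quartic double solid.
\item\label{main:3}
If $\df(X)=2$, then there is a birational map $\Psi\colon X\dashrightarrow V$, where
\begin{itemize}
\item $V$ is a smooth quartic double solid, or
\item $V$ is a smooth double Veronese cone and $\Psi$ is an isomorphism, or
\item $V$ is a singular double Veronese cone with terminal $\QQ$-factorial singularities.
\end{itemize}
\end{enumerate}
\end{theorem}

In \cite{Pro} the Fano index of $X$ is also assumed to exceed $1$; we shall not need this.

The proof in \cite{Pro}, which is the only one known to us, goes as follows. A computer search shows that $|M|$ is not composed of a pencil. A chain of Sarkisov links, finite by the boundedness of $\QQ$-Fano threefolds, then leads to a variety $V$ from the classification of Campana and Flenner \cite{CF}. The isomorphism in \ref{main:3} is deduced from Grinenko's description of all Mori fiber spaces birational to a smooth double Veronese cone \cite{Gri}. The isomorphism in \ref{main:2} takes the most work. It is proved case by case, according to the Fano index and the torsion of $\Cl(X)$, using two more computer searches and classification results for divisorial contractions.

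We give a proof that uses none of these ingredients. Its main point is that both isomorphisms follow from one intersection number (Proposition~\ref{prop:iso}). If $V$ is smooth and $\Psi$ is not an isomorphism, then $V$ carries two effective divisors without common components. One consists of the divisors contracted by $\Psi^{-1}$, and the other is the transform of a pluri-anticanonical divisor of $X$. Suitably scaled, both are non-canonical at the same valuation, and their intersection has too small a degree for the $4n^2$-inequality. The rest is short as well. One run of the minimal model program (MMP) produces $V$, whose equation is lifted from a del Pezzo surface (Proposition~\ref{prop:model}). Pencils are excluded by evaluating the Riemann--Roch formula at five divisors (Proposition~\ref{prop:pencil}).

Several ideas are borrowed. The MMP with a mobile linear system is due to Alexeev \cite{Ale}; it was applied to systems of uniruled surfaces by Mella \cite{Mel} and in \cite[\S5]{Pro}. Lifting equations from an ample divisor goes back to Mori \cite{Mor}, and the projections in Proposition~\ref{prop:model} follow \cite[\S2.4]{Pro}. Riemann--Roch was used to exclude pencils in $|-K_X|$ and $|-mK_X|$ by Alexeev \cite{Ale} and by Chen and Jiang \cite{CJ}. The multiplicity estimates are those of the Iskovskikh--Manin method \cite{IM}, in the form given by Pukhlikov and Corti, and the covering trick in Lemma~\ref{lem:curve} is the one used by Sano and Tasin \cite{ST}. For recent work on the singular varieties in \ref{main:3}, see \cite{ProV}.

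\section{Preliminaries}

\subsection{Notation and terminology}
We work over an algebraically closed field $\Bbbk$ of characteristic zero and use the threefold MMP freely \cite{KM}. For a prime divisor $F$ over a $\QQ$-factorial variety $V$, we write $a(F,V)$ for its discrepancy and $\ord_F D$ for its coefficient in the pullback of a $\QQ$-divisor $D$. A linear system $\MMM$ is \textit{mobile} if it has positive dimension and no fixed components. In formulas, $\MMM$ stands for a general member. Its proper transform on a birational model $Y$ is denoted by $\MMM_Y$. A linear system is \textit{composed of a pencil} if the image of the map it defines is a curve.

\subsection{Singularities of linear systems}
Let $\MMM$ be a mobile linear system on a $\QQ$-factorial projective threefold $V$. The pair $(V,\MMM)$ is \textit{terminal} if $a(F,V)>\ord_F\MMM$ for every exceptional divisor $F$ over $V$. Then $V$ is terminal, so its singularities are isolated.

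\begin{slemma}[\cite{Ale}]
\label{lem:terminal}
If $(V,\MMM)$ is terminal, then $\MMM$ is nef, and its general member is smooth and lies in the smooth locus of $V$.
\end{slemma}

\begin{proof}
Blowing up a base curve would give a divisor with $a(F,V)=1\le\ord_F\MMM$. So the base locus is finite and $\MMM$ is nef. Over a singular point $P$ of index $r$ there is a divisor $F$ with $a(F,V)=1/r$ \cite{Kaw93}, \cite{Mar}, and $r\MMM$ is Cartier near $P$ \cite[\S5]{Kaw88}. If $P$ were a base point, we would have $\ord_F\MMM\ge1/r$. Hence all base points are smooth points of $V$. Blowing one up shows that a general member has multiplicity less than $2$ there. Now apply Bertini's theorem.
\end{proof}

We need three standard estimates.

\begin{stheorem}
\label{thm:mult}
Let $V$ be a smooth threefold, let $D$ and $D'$ be effective $\QQ$-divisors on it, and let $F$ be an exceptional divisor over $V$ with center $Z$.
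\begin{enumerate}
\item\label{mult:1}
One has $\ord_F D\le a(F,V)\cdot\mult_Z D$.
\item\label{mult:2}
Suppose that $Z$ is a point, that $D$ and $D'$ have no common components, and that $\ord_FD$ and $\ord_FD'$ both exceed $a(F,V)$. Then $\mult_Z(D\cdot D')>4$.
\item\label{mult:3}
If $V\subset\PP^4$ is a smooth hypersurface and $D\qq\OOO_V(1)$, then $\mult_C D\le1$ for every irreducible curve $C\subset V$.
\end{enumerate}
\end{stheorem}

For \ref{mult:1}, blow up the successive centers of $F$: each blowup has discrepancy at least $1$, and the multiplicities of the proper transforms of $D$ do not increase. Assertion \ref{mult:2} is the $4n^2$-inequality \cite[\S3]{Cor}, \cite[Ch.~2]{PukB}. That inequality says that if a mobile system on a smooth threefold germ $Z\in V$ has order greater than $n\,a(F,V)$ along a divisor $F$ centered at $Z$, then two general members intersect in a cycle of multiplicity greater than $4n^2$ at $Z$. Apply it to the pencil spanned by local equations of $nD$ and $nD'$, for $n$ sufficiently divisible; any two members of this pencil intersect in the cycle $n^2D\cdot D'$. Assertion \ref{mult:3} is \cite[Proposition~5]{Puk}.

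\subsection{Del Pezzo varieties}
\label{ss:dP}
A smooth del Pezzo surface $S$ of degree $d=K_S^2\le7$ contains a $(-1)$-curve. For $d=1,2,3$ its anticanonical ring has four generators and one relation, and it presents $S$ as
\[
S_6\subset\PP(1,1,2,3),\qquad S_4\subset\PP(1,1,1,2),\qquad S_3\subset\PP^3,
\]
respectively \cite[III.3.5]{Kol}.

\begin{slemma}
\label{lem:dP4}
A threefold birational to a fibration over a curve whose generic fiber is a smooth del Pezzo surface of degree $d\ge4$ has a conic bundle structure.
\end{slemma}

\begin{proof}
The rational points of the generic fiber are dense \cite[IV.6.8, IV.6.10]{Kol}. Blowing up $d-3$ general ones gives a smooth cubic surface with a line defined over the function field of the base. The projection from this line is a fibration in conics.
\end{proof}

Now let $V$ be a smooth del Pezzo threefold of degree $d=H^3\le2$. We recall its classical description \cite{Fuj}, \cite[Ch.~3]{IP}. The Picard group is generated by $H$. The ring $\bigoplus_k H^0(V,kH)$ is the coordinate ring of a hypersurface $V_6\subset\PP(1^3,2,3)$ if $d=1$, and of a hypersurface $V_4\subset\PP(1^4,2)$ if $d=2$. The system $|kH|$ is free whenever $kd\ge2$. For $d=1$ the base scheme of $|H|$ is one reduced point.

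\begin{slemma}
\label{lem:curve}
On such a threefold $V$, every effective $\QQ$-divisor $\Delta\qq H$ has multiplicity at most $1$ along every irreducible curve.
\end{slemma}

\begin{proof}
Take the coordinate $y$ of weight $2$ and, if $d=1$, the coordinate $z$ of weight $3$ to be general sections of $2H$ and $3H$. By Bertini's theorem, their zero divisors on the smooth punctured cone over $V$ are smooth and meet transversally. Hence the substitution $y=u^2$, $z=v^3$ gives a smooth hypersurface $W\subset\PP^4$ and a finite surjective morphism $\pi\colon W\to V$ with $\pi^*H\sim\OOO_W(1)$. Multiplicities do not decrease under pullback, so it suffices to apply Theorem~\ref{thm:mult}\ref{mult:3} to $\pi^*\Delta$.
\end{proof}

\subsection{$\QQ$-Fano varieties}
\label{ss:QFano}
Let $D$ be a Weil divisor on a $\QQ$-Fano threefold $X$. If $D-K_X$ is ample, then $H^i(X,D)=0$ for $i>0$ by Kawamata--Viehweg vanishing. Otherwise $-D$ is ample, and $H^1(X,D)$ is dual to $H^2(X,K_X-D)=0$ \cite[Corollary~5.27]{KM}. Thus
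\begin{equation}
\label{eq:H1}
H^1(X,D)=0\quad\text{for every Weil divisor $D$.}
\end{equation}

Reid's Riemann--Roch formula \cite[Theorem~10.2]{Rei} reads
\begin{equation}
\label{eq:RR}
\chi(D)=1+\frac{D^3}{6}-\frac{K_X\cdot D^2}{4}+\frac{(K_X^2+\mathrm{c}_2(X))\cdot D}{12}+\sum_Q c_Q\big(x_Q(D)\big).
\end{equation}
Here $Q$ runs over the basket of $X$, and each $Q$ carries a pair of coprime integers $r\ge2$ and $b$. Locally at $Q$ one has $D\sim iK$ for some $i\ge0$ (see \cite[\S5]{Kaw88}), and $x_Q(D):=ib\in\ZZ/r\ZZ$ is additive in $D$. The function $c_Q$ on $\ZZ/r\ZZ$ is given by
\[
c_Q(ib)=-i\,\frac{r^2-1}{12r}+\sum_{j=0}^{i-1}\theta_Q(jb),
\]
where $\theta_Q$ is the even $r$-periodic function with $\theta_Q(x)=x(r-x)/(2r)$ for $0\le x\le r$.

\begin{slemma}
\label{lem:local}
For all $x\in\ZZ/r\ZZ$ we have
\[
c_Q(x)+c_Q(-x)=-\theta_Q(x),\qquad c_Q(x+1)-2c_Q(x)+c_Q(x-1)<\tfrac12 .
\]
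\end{slemma}

\begin{proof}
We have $c_Q(x+b)-c_Q(x)=\theta_Q(x)-\kappa$ with $\kappa=(r^2-1)/(12r)$. Therefore $c_Q(-ib)=i\kappa-\sum_{j=1}^{i}\theta_Q(jb)$, which gives the equality. Let $\phi(x)$ be the left side of the inequality. For $x\neq0$,
\[
\phi(x+b)-\phi(x)=\theta_Q(x+1)-2\theta_Q(x)+\theta_Q(x-1)=-1/r.
\]
So the values $\phi(b),\phi(2b),\dots,\phi(rb)$ form an arithmetic progression with difference $-1/r$. Their sum is zero by periodicity, hence the largest one is $(r-1)/(2r)$.
\end{proof}

\section{Construction}

\begin{assumptions}
\label{ass:Y}
Let $Y$ be a smooth projective threefold without conic bundle structures. Let $\MMM_Y$ be a free linear system on $Y$ of dimension at least $2$, not composed of a pencil, such that $K_Y+\MMM_Y$ is not pseudo-effective.
\end{assumptions}

\begin{slemma}
\label{lem:MMP}
There is a birational map from $Y$ to a $\QQ$-Fano threefold $V$ such that $(V,\MMM_V)$ is terminal and $-(K_V+\MMM_V)$ is ample.
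\end{slemma}

\begin{proof}
The pair $(Y,\MMM_Y)$ is terminal. Run the $(K+\MMM)$-MMP. As long as the pair is terminal, $\MMM$ is nef by Lemma~\ref{lem:terminal}, so the next step is a step of the ordinary MMP. Under this step the numbers $a(F,\cdot)-\ord_F\MMM$ do not decrease, and the number of a contracted divisor becomes positive \cite[Lemma~3.38]{KM}. So the pair stays terminal. Since $K_Y+\MMM_Y$ is not pseudo-effective, we end with a Mori fiber space $V\to T$ such that $-(K_V+\MMM_V)$ is ample over $T$.

The base $T$ is not a surface, as $Y$ has no conic bundle structures. Suppose that it is a curve. The system $\MMM_V$ is not composed of a pencil, so it is ample over $T$. By Lemma~\ref{lem:dP4} a general fiber has degree at most $3$, and so contains a $(-1)$-curve $\ell$. Then $1=-K_V\cdot\ell>\MMM_V\cdot\ell>0$, which is impossible because $\MMM_V$ is Cartier. Thus $T$ is a point.
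\end{proof}

\begin{proposition}
\label{prop:model}
The threefold $V$ of Lemma~\textup{\ref{lem:MMP}} is a double Veronese cone or a smooth quartic double solid. Moreover, $\MMM_V\subset|H|$, where $-K_V\sim2H$ and $\dim|H|=H^3+1$.
\end{proposition}

\begin{proof}
A general member $S\in\MMM_V$ is smooth and lies in the smooth locus of $V$. It is ample, hence irreducible. The Weil divisor $A:=-(K_V+S)$ is ample and $A|_S=-K_S$, so $S$ is a del Pezzo surface. Its degree $d$ is at most $3$, by Lemma~\ref{lem:dP4} applied to a pencil in $\MMM_V$ containing $S$. A $(-1)$-curve $\ell\subset S$ has $A\cdot\ell=1$. Therefore $S\equiv mA$, where $m=S\cdot\ell$ is a positive integer.

By \eqref{eq:H1}, the restriction $H^0(V,D)\to H^0(S,D|_S)$ is onto for every Weil divisor $D$. The numerically trivial divisor $S-mA$ is trivial on the rational surface $S$, so it has a nonzero section. Thus $S\sim mA$. Let $s$ be the equation of $S$ in $R=\bigoplus_k H^0(V,kA)$. Then $R/(s)$ is the anticanonical ring of $S$. As $s$ is not a zero divisor, the graded Nakayama lemma shows that $R$ is generated by $s$ and lifts of the four generators from~\ref{ss:dP}, with a single relation $\Phi$ lifting the equation of $S$. So $V=\operatorname{Proj}R$ is one of the hypersurfaces
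\[
V_6\subset\PP(1,1,2,3,m),\qquad V_4\subset\PP(1,1,1,2,m),\qquad V_3\subset\PP(1,1,1,1,m).
\]
Denote the lifted generators of weights $1$, $2$, $3$ by $x_0,x_1,\dots$, by $y$, and by $z$.

Observe that \emph{$\Phi$ cannot have total degree at most $2$ in a pair of coordinates other than $x_0$}. Otherwise the chart $\{x_0=1\}$ of $V$, which is a hypersurface in $\Aff^4$, would be fibered in conics or lines over the plane of the other two coordinates (or would be a product with $\Aff^2$, if the pair does not occur in $\Phi$). After Stein factorization this would give a conic bundle structure. We find such a pair in each of the following cases.
\begin{itemize}
\item
$d=3$. We may assume that $S$ contains the line $x_0=x_1=0$. Take $(x_2,x_3)$.
\item
$d=2$, $m\ge2$. Take $(y,s)$.
\item
$d=2$, $m=1$, and $V$ is singular. After a change of coordinates, $\Phi=y^2-f(x_0,x_1,x_2,s)$, and the quartic $f=0$ is singular at $(0:0:0:1)$. Take $(y,s)$.
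\item
$d=1$, $m\ge3$. Take $(z,s)$.
\item
$d=1$, $m=2$. A linear change of $y$ and $s$ removes the monomial $y^3$. Take $(y,z)$.
\end{itemize}
Hence $m=1$ and $d\le2$, and $V$ is smooth if $d=2$. The Cartier divisor $H:=S$ satisfies $-K_V\sim2H$ and $H^3=d$, and there are $d+2$ coordinates of weight $1$.
\end{proof}

To apply this construction to a $\QQ$-Fano threefold we have to exclude pencils. The next statement is obtained by computer in \cite[\S3.4]{Pro}.

\begin{proposition}
\label{prop:pencil}
Let $M$ be a Weil divisor on a $\QQ$-Fano threefold $X$. If $-(K_X+M)$ is ample and $\dim|M|\ge2$, then $|M|$ is not composed of a pencil.
\end{proposition}

\begin{proof}
Suppose that it is. The pencil is rational because $H^1(X,\OOO_X)=0$. So the mobile part of $|M|$ consists of sums of $k$ members of a linear pencil. If $L$ is one member, then $3\le h^0(kL)\le k+1$. The sequence $h^0(jL)$, $j\ge 0$, is strictly increasing, so $h^0(L)=2$ and $h^0(2L)=3$. Since $k\ge2$, the divisor $-(K_X+2L)$ is ample, and vanishing gives
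\[
\chi(-2L)=\chi(-L)=0,\qquad\chi(0)=1,\qquad\chi(L)=2,\qquad\chi(2L)=3.
\]
Put $t=-K_X\cdot L^2$, and write $x_Q(L)=\pm n_Q$ with integers $0\le n_Q\le r/2$. Add the formulas \eqref{eq:RR} for $D$ and $-D$, first with $D=L$ and then with $D=2L$. By the equality in Lemma~\ref{lem:local},
\[
2=2+\frac t2-\sum_Q\theta_Q(n_Q),\qquad 3=2+2t-\sum_Q\theta_Q(2n_Q).
\]
Eliminating $t$, we get
\[
1=\sum_Q\big(4\theta_Q(n_Q)-\theta_Q(2n_Q)\big)=\sum_Q n_Q .
\]
So $n_Q=1$ for one point $Q$ of the basket and $n_Q=0$ for all others. In particular, $t=2\theta_Q(1)=1-1/r<1$. Put $x=x_Q(-L)=\pm1$. Then \eqref{eq:RR} and the inequality in Lemma~\ref{lem:local} give
\[
1=\chi(0)-2\chi(-L)+\chi(-2L)=\frac t2-L^3+\big(c_Q(0)-2c_Q(x)+c_Q(2x)\big)<\frac12+\frac12,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Both isomorphisms in the theorem come from the following statement.

\begin{proposition}
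\label{prop:iso}
Let $X$ be a $\QQ$-Fano threefold, let $V$ be a smooth del Pezzo threefold of degree $d=H^3\le2$, and let $\Psi\colon X\dashrightarrow V$ be a birational map. Let $\MMM$ be the proper transform of $|H|$ on $X$. If $-(K_X+\MMM)$ is ample, then $\Psi$ is an isomorphism.
\end{proposition}

\begin{proof}
Take a common resolution $p\colon Y\to X$, $q\colon Y\to V$, and put $E=K_Y-p^*K_X$. Since $X$ is terminal, $E$ is effective and its components are exactly the $p$-exceptional divisors.

Both $X$ and $V$ are $\QQ$-factorial of Picard number one, so $p$ and $q$ contract the same number of divisors. If $q_*E=0$, they therefore contract the same divisors. Then $\Psi$ is an isomorphism in codimension one, so it identifies the anticanonical rings and is an isomorphism. Assume from now on that $q_*E\ne0$, and write
\[
q_*E=\alpha\Delta,\qquad\text{where $\alpha>0$ and $\Delta\qq H$.}
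\]

\begin{sclaim}
\label{claim:F}
There is a $q$-exceptional prime divisor $F$, not contracted by $p$, such that
\[
\ord_F\Delta+\ord_F|H|>a(F,V).
\]
\end{sclaim}

\begin{proof}[Proof of the claim]
Let $\Delta_Y$ be the proper transform of $\Delta$. As $K_V+H+\Delta\qq0$, we have
\[
K_Y+\MMM_Y+\Delta_Y\qq\sum_F\big(a(F,V)-\ord_F|H|-\ord_F\Delta\big)F,
\]
where $F$ runs over the $q$-exceptional divisors. Apply $p_*$. Since $p_*\Delta_Y=0$, the left side becomes $K_X+\MMM$, which is anti-ample. So some $F$ with $p_*F\neq0$ has a negative coefficient.
\end{proof}

Fix such an $F$. Put $a=a(F,V)$ and $\mu=\ord_F|H|$.

\begin{sclaim}
\label{claim:point}
We have $\ord_F\Delta>a$, and $P:=q(F)$ is a point.
\end{sclaim}

\begin{proof}[Proof of the claim]
Suppose that $\mu>0$. Then $d=1$ and $q(F)$ is the base point $O$ of $|H|$. Two general members of $|H|$ meet in a curve of degree $1$ that passes through $O$ and is not contained in $\Supp\Delta$. Hence $\mult_O\Delta\le1$. Let $V'\to V$ be the blowup of $O$, with exceptional divisor $G$. The base scheme of $|H|$ is reduced, so $\ord_FG=\mu$ and $a(F,V')=a-2\mu$. The proper transform $\Delta'$ of $\Delta$ has multiplicity at most $1$ at every point of $G$. Thus $\ord_F\Delta'\le a-2\mu$ by Theorem~\ref{thm:mult}\ref{mult:1}; if $F=G$, both sides are zero. It follows that
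\[
\ord_F\Delta=\ord_F\Delta'+\mu\mult_O\Delta\le a-\mu,
\]
contrary to Claim~\ref{claim:F}.

So $\mu=0$ and $\ord_F\Delta>a$. By Theorem~\ref{thm:mult}\ref{mult:1} we get $\mult_{q(F)}\Delta>1$, and by Lemma~\ref{lem:curve} the center $q(F)$ is not a curve.
\end{proof}

We now produce a second divisor that is singular at $F$. Choose $N$ such that $-NK_X$ is very ample, and let $NL_Y$ be a general member of the free system $p^*|-NK_X|$. Then $L_Y$ contains no divisor contracted by $p$ or by $q$. In particular, $L:=q_*L_Y$ has no common components with $\Delta$. The divisor $K_Y+L_Y-E=p^*K_X+L_Y$ is $\QQ$-linearly trivial, so it is the pullback of its image on $V$:
\[
K_Y+L_Y-E=q^*(K_V+L-\alpha\Delta)\qq0 .
\]
Hence $L\qq(2+\alpha)H$. The divisor $F$ occurs neither in $L_Y$ nor in $E$, so comparing its coefficients gives
\[
\ord_FL=a+\alpha\ord_F\Delta>(1+\alpha)a .
\]
By Theorem~\ref{thm:mult}\ref{mult:2}, applied to $\Delta$ and $L/(1+\alpha)$, we obtain
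\[
\mult_P(\Delta\cdot L)>4(1+\alpha).
\]
On the other hand, the system $|(2/d)H|$ is free and defines a finite morphism. So it has a member $D$ through $P$ that contains no component of $\Delta\cdot L$. Therefore
\[
4(1+\alpha)<\mult_P(\Delta\cdot L)\le D\cdot\Delta\cdot L=2(2+\alpha).
\]
This gives $\alpha<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $M$ be a Weil divisor such that $-(K_X+M)$ is ample and $\dim|M|\ge2$, and let $\MMM$ be the mobile part of $|M|$. Then $-(K_X+\MMM)$ is ample, and $\MMM$ is not composed of a pencil by Proposition~\ref{prop:pencil}. Take a resolution $Y\to X$ on which $\MMM_Y$ is free. The divisor $K_Y+\MMM_Y$ is not pseudo-effective, because its image on $X$ is anti-ample. So Assumptions~\ref{ass:Y} hold.

By Lemma~\ref{lem:MMP} and Proposition~\ref{prop:model} there is a birational map $\Psi\colon X\dashrightarrow V$ with $\MMM_V\subset|H|$, where $V$ is a terminal $\QQ$-factorial double Veronese cone or a smooth quartic double solid. Hence $\dim|M|\le H^3+1\le3$, which proves \ref{main:1}.

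If $\dim|M|=3$, then $V$ is a smooth quartic double solid and $\MMM_V=|H|$. If $\dim|M|=2$ and $V$ is a smooth double Veronese cone, then again $\MMM_V=|H|$. In both cases $\Psi$ is an isomorphism by Proposition~\ref{prop:iso}. This proves \ref{main:2} and \ref{main:3}.
\end{proof}

\section{Applications}

The construction of $V$ does not need a Fano threefold as input. It therefore gives the following variant of \cite[Proposition~5.1]{Pro} directly.

\begin{corollary}
Let $X$ be a normal projective threefold without conic bundle structures, and let $\MMM$ be a mobile linear system on $X$ that is not composed of a pencil. Suppose that $(K_X+\MMM)\cdot D^2<0$ for some ample Cartier divisor $D$. Then $X$ is birational to a terminal $\QQ$-factorial double Veronese cone or to a smooth quartic double solid, and $\dim\MMM\le d+1$, where $d$ is the degree of this model.
\end{corollary}

\begin{proof}
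Let $p\colon Y\to X$ be a resolution on which $\MMM_Y$ is free. By the projection formula, $(K_Y+\MMM_Y)\cdot(p^*D)^2<0$. So $K_Y+\MMM_Y$ is not pseudo-effective, and Proposition~\ref{prop:model} applies.
\end{proof}

\end{document}
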